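\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\numberwithin{equation}{section}

\newcommand{\ct}{{\mathcal T}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\subc}{\underline{\delta}}
\newcommand{\supc}{\overline{\delta}}
\newcommand{\subd}{\underline{d}}
\newcommand{\supd}{\overline{d}}
\newcommand{\B}{\overline{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Assump}[thm]{Assumption}

\begin{document}
\title{Tangential dimensions and radii of extremal density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    A short proof is given of the theorem of Guido and Isola which
    identifies the lower and upper tangential dimensions of a metric
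    space at a point, under a compactness and a homogeneity
    condition, with the infimum and the supremum of the box
    dimensions of the tangent sets.  The proof consists in dilating
    the space at radii where a normalized covering number is nearly
    extremal.  It also shows that the infimum and the supremum are
    attained.
\end{abstract}

\maketitle

\section{Introduction.}

The dimension of a metric space at a point can be measured in two
ways.  One may count how many balls of radius $\lambda r$ are needed
to cover the ball of radius $r$ around the point, and let first $r$
and then $\lambda$ go to zero.  Or one may first pass to a tangent set
in the sense of Gromov, and then take its box dimension.  The first
procedure gives the lower and upper tangential dimensions of Guido and
Isola.  Their main theorem \cite[Theorem 4.8]{GI1} says that the two
procedures have the same extreme values, provided that the dilations
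of the space are precompact and that nearby balls of equal radius have
comparable covering numbers.  The latter hypothesis, a local form of
what was later called equi-homogeneity (see \cite{HORS}), cannot be
dropped \cite[\S4.2]{GI1}, \cite{KR}.

The difficulty is one of uniformity.  The radii $r$ at which the count
is extremal depend on $\lambda$, whereas a tangent set comes from one
sequence of radii, which has to serve for every $\lambda$.  In
\cite{GI1} the logarithm of the covering number is first shown to have
bounded coboundary.  An appendix on such functions then produces the
sequence, up to an arbitrarily small loss in the dimension, and
semicontinuity properties of covering numbers carry the estimates to
the tangent set.

Here the sequence is found in one step.  Let $N(r,\rho)$ be the number
of balls of radius $\rho$ needed to cover the ball of radius $r$.  We
keep $\rho$ fixed, regard $N(r,\rho)$ as a volume, and choose $r$ so
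that the density $(\rho/r)^{\alpha}N(r,\rho)$ is maximal in a suitable
interval, up to a factor $2$.  Then a ball of radius $\lambda r$
carries at most a fraction $O(\lambda^{\alpha})$ of the volume, so at
least a constant times $\lambda^{-\alpha}$ such balls are needed in a
covering, and this holds for all $\lambda\in[\rho/r,1]$ at once.  For
the lower dimension we minimize instead.  Neither the bound on the
coboundary nor any part of the appendix of \cite{GI1} is needed, and
the semicontinuity results are replaced by the triangle inequality.
There is no loss in the dimension, so both extrema are attained; in
\cite{GI2} attainment was obtained for the analogous dimensions of
measures.  The only result we quote is Gromov's compactness theorem.

The ingredients have precedents.  The two counting inequalities of
Lemma \ref{lem:count} are variants of \cite[Lemmas 4.3, 4.4]{GI1}.
Lemma \ref{lem:limit} and Proposition \ref{prop:easy} are standard
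arguments, cf. \cite{FHKY,KR}.  The comparison of counts at a fixed
fine resolution comes from Furstenberg's construction of microsets of
maximal dimension \cite{Fu}, \cite[Lemma 2.4.4]{BP}, which was related
to the Assouad dimension in \cite{KOR}.  Microsets of minimal
dimension were constructed in \cite{FHKY} and in \cite{BOR}, whose
pigeonhole lemma is the closest to our argument.  These constructions
concern subsets of $\br^{n}$, work on a tree of cubes, and let the
centre of dilation move.  Finally, selecting an extremal point to get
an inequality at all later scales is the device behind the rising sun
lemma of F.~Riesz and the lemma of Pliss \cite{Pl}.  Our contribution
is to apply it directly to the covering numbers of concentric balls.

\section{Tangent sets and covering numbers}

We write $B_{Y}(y,r)$, resp. $\B_{Y}(y,r)$, for the open, resp.
closed, balls of a metric space $Y$, and $n(\eps,E)$ for the least
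number, possibly infinite, of open balls of $Y$ of radius $\eps$
covering $E\subset Y$.  If $Y$ has a base point $y$, we set
$$
N_{Y}(R,\eps)=n(\eps,B_{Y}(y,R)).
$$
A metric space $(X,d)$ and a base point $x\in X$ are fixed throughout,
and the subscript $X$ is omitted.  The pointed space $(X,d/r,x)$ is
denoted by $r^{-1}X$, so that $N_{r^{-1}X}(R,\eps)=N(Rr,\eps r)$.

\begin{dfn}\label{dfn:tangent}
    Pointed metric spaces $Y_{k}$ converge to $Y$ in the {\it pointed
    Gromov-Hausdorff} sense if, for any $L,\eta>0$ and all large $k$,
    the spaces $Y_{k}$ and $Y$ embed isometrically in a common metric
    space so that their base points are at distance less than $\eta$,
    and the closed ball of radius $L$ around the base point of either
    space lies in the open $\eta$-neighbourhood of the other space.
    A {\it tangent set} of $X$ at $x$ is a limit of $r_{k}^{-1}X$ for
    some $r_{k}\to0$.  The family of tangent sets is denoted by
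    $\ct_{x}X$.
\end{dfn}

\begin{thm}[Gromov {\cite[\S6]{Gr}}]\label{thm:Gromov}
    Let $Y_{k}$ be pointed proper metric spaces such that
    $\sup_{k}N_{Y_{k}}(R,\eps)<\infty$ for all $R,\eps>0$.  Then a
    subsequence of $Y_{k}$ converges to a pointed proper metric space.
\end{thm}

Covering numbers pass to the limit if a factor $2$ is allowed in the
radii.

\begin{lem}\label{lem:limit}
    Let $r_{k}^{-1}X$ converge to $T$, and let $R,\eps>0$.  For all
    large $k$,
    $$
    N_{T}(R,2\eps)\leq N(2Rr_{k},\eps r_{k}),\qquad
    N(Rr_{k},2\eps r_{k})\leq N_{T}(2R,\eps).
    $$
\end{lem}

\begin{proof}
    Both inequalities read $N_{Y}(R,2\eps)\leq N_{Z}(2R,\eps)$, where
    $(Y,y)$ and $(Z,z)$ are $T$ and $r_{k}^{-1}X$ in some order.  We
    may assume $\eps\leq R$, the left-hand side being $1$ otherwise.
    Embed the two spaces as in Definition \ref{dfn:tangent}, with
    $L=3R$ and $\eta=\eps/2$.  The centres $z_{i}$ of a minimal
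    covering of $B_{Z}(z,2R)$ by $\eps$-balls lie in $B_{Z}(z,3R)$, so
    there are $y_{i}\in Y$ with $d(y_{i},z_{i})<\eps/2$.  A point of
    $B_{Y}(y,R)$ is at distance less than $\eps/2$ from a point of
    $B_{Z}(z,R+\eps)\subset B_{Z}(z,2R)$, hence at distance less than
    $2\eps$ from some $y_{i}$.
\end{proof}

\section{Tangential dimensions and box dimensions}

\begin{dfn}[\cite{GI1}]
    The {\it lower} and {\it upper tangential dimensions} of $X$ at
    $x$ are
    $$
    \subc=\liminf_{\lambda\to0}\liminf_{r\to0}
    \frac{\log N(r,\lambda r)}{\log1/\lambda},\qquad
    \supc=\limsup_{\lambda\to0}\limsup_{r\to0}
    \frac{\log N(r,\lambda r)}{\log1/\lambda}.
    $$
    The {\it lower} and {\it upper box dimensions} of a pointed space
    $T$ are
    $$
    \subd(T)=\lim_{R\to\infty}\liminf_{\eps\to0}
    \frac{\log N_{T}(R,\eps)}{\log1/\eps},\qquad
    \supd(T)=\lim_{R\to\infty}\limsup_{\eps\to0}
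    \frac{\log N_{T}(R,\eps)}{\log1/\eps}.
    $$
\end{dfn}

The limits in $R$ are suprema, by monotonicity.  In \cite{GI1} the
tangential dimensions, as well as condition (\ref{eq:cpt}) below, are
written with the closed ball $\B(x,r)$.  This makes no difference,
because
$N(r,\lambda r)\leq n(\lambda r,\B(x,r))\leq N(2r,\lambda r)$.

\begin{prop}\label{prop:easy}
    Every $T\in\ct_{x}X$ satisfies
    $\subc\leq\subd(T)\leq\supd(T)\leq\supc$.
\end{prop}

\begin{proof}
    By Lemma \ref{lem:limit}, for all $R,\lambda>0$,
    $$
    N_{T}(R,4R\lambda)\leq\limsup_{r\to0}N(r,\lambda r),\qquad
    N_{T}(R,R\lambda/4)\geq\liminf_{r\to0}N(r,\lambda r).
    $$
    Take logarithms, divide by $\log1/\lambda$, and let $\lambda\to0$.
\end{proof}

\section{Tangent sets of extremal dimension}

\subsection{Two counting inequalities}

From now on we work under the hypotheses of \cite[Theorem 4.8]{GI1}.

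\begin{Assump}\label{ass}
    For every $\lambda>0$,
    \begin{equation}\label{eq:cpt}
        \limsup_{r\to0}N(r,\lambda r)<\infty.
    \end{equation}
    Moreover, for some $c\geq1$ and $a\in(0,1]$,
    \begin{equation}\label{eq:hom}
        n(\rho,B(y,s))\leq c\,n(\rho,B(z,s)),\qquad
        y,z\in B(x,a),\quad 0<\rho\leq s\leq a.
    \end{equation}
\end{Assump}

Condition (\ref{eq:cpt}) is \cite[(2.1)]{GI1}.  Condition
(\ref{eq:hom}) is \cite[Assumption 4.1]{GI1} with $r=a$,
$s=\lambda a$ and $\rho=\lambda\mu a$.

\begin{lem}\label{lem:count}
    There is $b>0$ such that $B(x,b)$ is totally bounded and, for
    $0<\rho\leq s\leq r\leq b$,
    \begin{align}
        N(r,\rho)&\leq c\,N(r,s)\,N(s,\rho),\label{eq:cover}\\
        N(r,4s)\,N(s,\rho)&\leq c\,N(2r,\rho).\label{eq:pack}
    \end{align}
\end{lem}

\begin{proof}
    By (\ref{eq:cpt}) we can choose $b\leq a/2$ with $N(r,r/2)<\infty$
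    for all $r\leq b$.  The balls of a minimal covering of $B(x,r)$ by
    $s$-balls are centred in $B(x,a)$, so by (\ref{eq:hom}) each of
    them is covered by at most $cN(s,\rho)$ balls of radius $\rho$.
    This gives (\ref{eq:cover}).  Iterating it with $s=r/2$ shows that
    $N(b,2^{-m}b)<\infty$ for all $m$, so $B(x,b)$ is totally bounded.

    Now take a maximal set $P\subset B(x,r)$ with mutual distances at
    least $4s$.  By maximality, $\#P\geq N(r,4s)$.  The balls
    $B(p,s)$, $p\in P$, lie in $B(x,2r)$, and no $\rho$-ball meets two
    of them.  By (\ref{eq:hom}), at least $N(s,\rho)/c$ balls of
    radius $\rho$ are needed to cover each.  This gives
    (\ref{eq:pack}).
\end{proof}

\begin{rmk}\label{rmk:exist}
    Every sequence $r_{k}\to0$ has a subsequence along which
    $r_{k}^{-1}X$ converges to a proper space.  Indeed, the completion
    $K$ of $B(x,b)$ is compact, and Theorem \ref{thm:Gromov} applies
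    to $r_{k}^{-1}K$ by (\ref{eq:cpt}).  Since $b/r_{k}\to\infty$, the
    sequences $r_{k}^{-1}K$ and $r_{k}^{-1}X$ have the same limits.
\end{rmk}

\subsection{The formula for tangential dimensions}

\begin{thm}\label{thm:main}
    Under Assumption \ref{ass}, the tangential dimensions of $X$ at
    $x$ are finite, and
    \begin{align*}
        \subc&=\min_{T\in\ct_{x}X}\subd(T)=\min_{T\in\ct_{x}X}\supd(T),\\
        \supc&=\max_{T\in\ct_{x}X}\subd(T)=\max_{T\in\ct_{x}X}\supd(T).
    \end{align*}
\end{thm}

\begin{proof}
    By Proposition \ref{prop:easy}, the formulas follow once we find a
    tangent set with $\subd(T)\geq\supc$ and a tangent set with
    $\supd(T)\leq\subc$.  For $\alpha>0$ and $0<\rho\leq r\leq b$,
    consider the density
    $$
    \Theta_{\alpha}(r,\rho)=(\rho/r)^{\alpha}N(r,\rho).
    $$
    For fixed $\alpha$ and $\rho$, it lies between the positive
    constants $(\rho/b)^{\alpha}$ and $N(b,\rho)$.

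    \medskip
    \noindent{\it The upper dimension.}  If $\supc=0$, any tangent set
    will do.  Otherwise let $0<\alpha<\beta<\supc$.  There are
    arbitrarily small $\lambda$, and for each of them arbitrarily
    small $r$, with $N(r,\lambda r)>\lambda^{-\beta}$, that is,
    $\Theta_{\alpha}(r,\lambda r)>\lambda^{\alpha-\beta}$.  So
    $\Theta_{\alpha}$ takes arbitrarily large values at arbitrarily
    small radii.

    Let $\alpha_{k}>0$ increase strictly to $\supc$, and choose
    $0<\rho_{k}\leq u_{k}\leq b/k$ with
    $\Theta_{\alpha_{k}}(u_{k},\rho_{k})\geq2k$.  Then choose
    $r_{k}\in[\rho_{k},u_{k}]$ such that
    \begin{equation}\label{eq:max}
        \Theta_{\alpha_{k}}(r_{k},\rho_{k})\geq\frac12
        \sup_{\rho_{k}\leq r\leq u_{k}}\Theta_{\alpha_{k}}(r,\rho_{k}).
    \end{equation}
    We have
    $N(r_{k},\rho_{k})\geq\Theta_{\alpha_{k}}(r_{k},\rho_{k})\geq k$,
    so (\ref{eq:cpt}) forces $\rho_{k}/r_{k}\to0$.  Hence, given
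    $\lambda\in(0,1)$, the radius $\lambda r_{k}$ belongs to
    $[\rho_{k},u_{k}]$ for large $k$, and (\ref{eq:cover}),
    (\ref{eq:max}) give
    $$
    N(r_{k},\lambda r_{k})\geq
    \frac{N(r_{k},\rho_{k})}{c\,N(\lambda r_{k},\rho_{k})}
    \geq\frac{\lambda^{-\alpha_{k}}}{2c}.
    $$
    Let $T$ be a proper limit of a subsequence of $r_{k}^{-1}X$
    (Remark \ref{rmk:exist}).  By Lemma \ref{lem:limit},
    $$
    N_{T}(2,\lambda/2)\geq\frac{\lambda^{-\supc}}{2c},
    \qquad 0<\lambda<1.
    $$
    Thus $\subd(T)\geq\supc$.  The left-hand side is finite, so
    $\subc\leq\supc<\infty$.

    \medskip
    \noindent{\it The lower dimension.}  Let $\subc<\beta<\alpha$.
    There are arbitrarily small $\lambda$, and for each of them
    arbitrarily small $r$, with
    $\Theta_{\alpha}(r,\lambda r)<\lambda^{\alpha-\beta}$.  So, letting
    $\alpha_{k}$ decrease strictly to $\subc$, we can choose
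    $0<\rho_{k}\leq u_{k}\leq b/k$ with
    $\Theta_{\alpha_{k}}(u_{k},\rho_{k})\leq1/(2k)$, and then
    $r_{k}\in[\rho_{k},u_{k}]$ such that
    \begin{equation}\label{eq:min}
        \Theta_{\alpha_{k}}(r_{k},\rho_{k})\leq2
        \inf_{\rho_{k}\leq r\leq u_{k}}\Theta_{\alpha_{k}}(r,\rho_{k}).
    \end{equation}
    We have $(\rho_{k}/r_{k})^{\alpha_{1}}\leq
    \Theta_{\alpha_{k}}(r_{k},\rho_{k})\leq1/k$, so again
    $\rho_{k}/r_{k}\to0$.  Given $R\geq1$ and $\lambda\in(0,1)$, for
    large $k$ we have $\rho_{k}\leq\lambda r_{k}$ and $2Rr_{k}\leq b$.
    Applying (\ref{eq:pack}), (\ref{eq:cover}) and (\ref{eq:min}) in
    turn, we get
    \begin{align*}
        N(Rr_{k},4\lambda r_{k})
        &\leq c\,\frac{N(2Rr_{k},\rho_{k})}{N(\lambda r_{k},\rho_{k})}
        \leq c^{2}N(2Rr_{k},r_{k})\,
        \frac{N(r_{k},\rho_{k})}{N(\lambda r_{k},\rho_{k})}\\
        &\leq2c^{2}N(2Rr_{k},r_{k})\,\lambda^{-\alpha_{k}}.
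    \end{align*}
    The constant $C_{R}=2c^{2}\limsup_{r\to0}N(2Rr,r)$ is finite by
    (\ref{eq:cpt}).  If $T$ is a limit of a subsequence of
    $r_{k}^{-1}X$, Lemma \ref{lem:limit} gives
    $$
    N_{T}(R/2,8\lambda)\leq C_{R}\,\lambda^{-\subc},
    \qquad R\geq1,\quad0<\lambda<1.
    $$
    Thus $\supd(T)\leq\subc$.
\end{proof}

\begin{rmk}
    Inequality (\ref{eq:pack}) was used only for the lower dimension.
    The formula for $\supc$ therefore holds as soon as (\ref{eq:cpt})
    is satisfied and (\ref{eq:hom}) is satisfied with $z=x$.
\end{rmk}

\end{document}
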